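\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Er}{E^{\mathrm r}}
\newcommand{\Eh}{E^{\mathrm h}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Approximation rates of moving meshes]{Approximation rates of moving meshes---Node relocation matches local refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

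\begin{abstract}
An $r$-adaptive finite element method moves the nodes of a uniform mesh and keeps its connectivity. We prove that this suffices to reach the convergence rates of local refinement. For every $u\in W^{1,q}_0$ on the cube, every $p<q$, and in every dimension and polynomial degree, the best moving meshes converge in $W^{1,p}$ at least at the algebraic rate of the best bisection meshes. The same holds in $L^p$. The main step is a deformation of the uniform grid that respects any prescribed Lipschitz mesh size and has almost the least possible number of elements. For $p>d-1$, we show that neither the higher integrability nor the boundary condition can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

There are two classical ways of adapting a finite element mesh to a function. An \emph{$h$-adaptive} method subdivides selected elements. An \emph{$r$-adaptive}, or \emph{moving mesh}, method relocates the nodes of a given mesh without changing its connectivity \cite{BHR,HR}. The approximation power of the first approach is well understood. Its rates are almost characterized by Besov regularity \cite{BDDP,GM,Gan}, and they are attained by practical algorithms \cite{BDD,Ste07}. This paper answers the corresponding basic question about the second approach:
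\begin{quote}
Can moving the nodes of a uniform mesh achieve the convergence rates of local refinement?
\end{quote}

In dimension one, moving meshes produce all free-knot splines, so the answer is affirmative \cite{DeV}. For $d\ge2$ the connectivity is a real constraint, and to our knowledge the question has remained open. The standard error analysis bounds the error in terms of how well a given mesh satisfies equidistribution and alignment conditions \cite{BHR,HR}. It does not show that a sufficiently good mesh with the prescribed connectivity exists. Optimal rates are known for special singularities, such as isolated corners, through explicit grading \cite{BKP}. Meshes generated by optimal transport equidistribute a given density, but do not prescribe the shapes of the elements \cite{BRW}. Recent work optimizes the error directly over the node positions \cite{Row,Her,CPM}. Herbert \cite{Her} proves convergence of such a descent method for a fixed number of nodes, and the experiments in \cite{CPM} show that relocation of tensor-product type can lose order at a corner.

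There are also reasons to expect a negative answer. Planar graphs with $N$ vertices can require a grid of area of order $N^2$ for a crossing-free layout \cite{Val,DLT}. Moreover, not every density bounded above and below is the Jacobian of a bi-Lipschitz map \cite{BK,McM}. The Jacobian \emph{inequality} is solvable in the plane \cite{FK}, but this controls the volumes of elements, whereas approximation requires control of their diameters.

\subsection{Main results}

Throughout, $d\ge2$, $\Omega=[0,1]^d$, and $k\ge1$ is the polynomial degree. Let $\K_n$ be the standard Kuhn--Freudenthal triangulation of $\Omega$, which has $n^d$ cubes with $d!$ simplices each.

\begin{definition}
A \emph{moving mesh of size $n$} is a triangulation $\A=\Psi(\K_n)$, where $\Psi$ is a homeomorphism of $\Omega$ that is affine on every simplex of $\K_n$ and maps every face of $\Omega$ onto itself.
\end{definition}

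Thus, moving meshes have straight sides and are not tangled. Let $V^k(\T)$ be the space of continuous piecewise polynomials of degree at most $k$ on a triangulation $\T$. For a function space $X$ and $u\in X$, put
\[
 \Er_N(u)=\inf_{\A}\ \inf_{v\in V^k(\A)\cap X}\|u-v\|_X,\qquad
 \Eh_N(u)=\inf_{\T}\ \inf_{v\in V^k(\T)\cap X}\|u-v\|_X .
\]
Here $\A$ ranges over the moving meshes of size $n$ with $n^d\le N$. The mesh $\T$ ranges over the conforming refinements of $\K_1$ by newest vertex bisection that have at most $N$ elements. We write $W^{0,p}_0=L^p$.

\begin{maintheorem}\label{thm:main}
Let $m\in\{0,1\}$, $1\le p<q<\infty$, $X=W_0^{m,p}(\Omega)$ and $u\in W^{m,q}_0(\Omega)$. If $\Eh_N(u)=O(N^{-\alpha})$ for some $\alpha>0$, then
\[
 \Er_N(u)=O(N^{-\alpha+\eps})\qquad\text{for every }\eps>0 .
\]
\end{maintheorem}

The hypothesis $q>p$ is mild, as two consequences illustrate. First, let $u\in H_0^1(\Omega)$ solve $-\operatorname{div}(a\nabla u)=f$, where $a$ is bounded, measurable and uniformly elliptic, and $f\in L^2$. Then $u\in W_0^{1,q}$ for some $q>2$ \cite{Mey,Gro}. By C\'ea's lemma, the Galerkin solutions on suitable moving meshes therefore reach, up to $\eps$, every algebraic rate in the energy norm that is possible with bisection.

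Second, let $X=L^p$ or $X=H^1_0$. Suppose that $u\in X$ lies in the Besov space $B^{m+s}_{\tau,\tau}(\Omega)$, where $0<s<k+1-m$ and $1/\tau<s/d+1/p$. Then $\Eh_N(u)=O(N^{-s/d})$ by \cite{BDDP,GM}, and $u\in W^{m,q}$ for some $q>p$ by embedding. Hence $\Er_N(u)=O(N^{-s/d+\eps})$.

Theorem \ref{thm:main} rests on a geometric result, proven in Section \ref{sec:size}. Put $\Omega_\eta=[\eta,1-\eta]^d$, and let $\omega(\sigma)$ be the union of all elements that meet the element $\sigma$.

\begin{maintheorem}\label{thm:size}
For every $\eps>0$ there is $C=C(d,\eps)$ with the following property. Let $0<\eta\le1/4$, let $h\colon\Omega\to[\eta,1]$ be $1$-Lipschitz, and let
\[
 n^d\ge C\eta^{-\eps}\int_\Omega h^{-d}.
\]
Then there is a moving mesh of size $n$ in which every element $\sigma$ containing a point $y\in\Omega_\eta$ satisfies $\diam\omega(\sigma)\le h(y)$ and $\sigma\cap\partial\Omega=\emptyset$.
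\end{maintheorem}

By comparing volumes, any mesh with this property has at least $c\int_{\Omega_\eta}h^{-d}$ elements, whatever its connectivity. Our last result shows that the connectivity does matter once a hypothesis of Theorem \ref{thm:main} is removed. It covers the energy norm in the plane.

\begin{maintheorem}\label{thm:limits}
Let $d-1<p<\infty$ and $\alpha>0$. In each of the following two settings, there is $u$ such that $\Eh_N(u)=O(N^{-\alpha+\eps})$ for all $\eps>0$, while $\Er_N(u)\ge cN^{-\alpha/d}$ for some $c>0$ and all $N$.
\begin{enumerate}
\item $X=W^{1,p}_0(\Omega)$ and $u\in X$.
\item $X=W^{1,p}(\Omega)$ and $u\in W^{1,q}(\Omega)$ for some $q>p$.
\end{enumerate}
\end{maintheorem}

To prove Theorem \ref{thm:size}, we divide the cube recursively and give each subcube a block of the grid whose size reflects its needs. The blocks are connected by corridors, which are mapped to very thin neighborhoods of the dividing faces. Blocks and corridors are familiar from the circuit layouts of Leiserson \cite{Lei} and Valiant \cite{Val}. Here the corridors have to carry the lower-dimensional versions of the same construction, and the whole map has to remain injective after linear interpolation. For the latter, we use the technique of Holighaus and Voigtlaender \cite{HV} of measuring the variation of a Jacobian relative to the Jacobian itself.

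The resulting elements can be very flat, so the usual interpolation estimates are of no use. In Section \ref{sec:functions} we replace them by an argument that needs no angle condition.

\subsection{Notation and fundamental definitions}

Triangulations are conforming and their elements are closed. A triangulation is \emph{$\gamma$-shape-regular} if the ratio of diameter to inradius is at most $\gamma$ for every element. The subspace of $V^k(\T)$ with zero boundary values is $V^k_0(\T)$. We write $t_\pm=\max(\pm t,0)$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on the fixed parameters of the statement being proven. We fix $\kappa=1/10$.

\section{Preliminaries}

\subsection{Bisection}\label{sec:bisection}

We use the following facts from \cite{Mau,BDD,Ste08}. The simplices obtained from $\K_1$ by bisection are uniformly shape-regular. Those of generation $\ell$ form a triangulation $\T_\ell$ and have diameter $\asymp2^{-\ell/d}$. Finally, any set of $N$ bisections that is closed under taking ancestors can be completed to a conforming refinement with $O(N+1)$ elements.

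\subsection{Diffeomorphisms and their interpolants}

For a smooth diffeomorphism $\Psi$, consider the bilinear map
\[
 P[\Psi](x)=D\Psi(x)^{-1}D^2\Psi(x).
\]
It is unchanged if $\Psi$ is followed by an invertible affine map. For a Cartesian product of maps, its norm is at most the larger of the two norms. The chain rule gives
\begin{equation}\label{eq:chain}
 P[\Psi\circ\theta]=D\theta^{-1}\,(P[\Psi]\circ\theta)(D\theta\,\cdot,D\theta\,\cdot)+P[\theta].
\end{equation}
The first half of the next proof is the linearization argument of \cite[Lemmas 3.3 and 3.4]{HV}.

\begin{lemma}\label{lem:straight}
Let $\Psi$ be a smooth diffeomorphism of $\R^d$ that maps $\Omega$ and each of its faces onto itself, and suppose that $|P[\Psi]|\le\nu$. Let $I\Psi$ be its piecewise affine interpolant on $\K_n$, where $n\ge C_d\,\nu$. Then $I\Psi(\K_n)$ is a moving mesh. If $\sigma$ is an element of this mesh and $y\in\sigma$, then
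\[
 \diam\omega(\sigma)\le 5\sqrt d\,n^{-1}\,|D\Psi(\Psi^{-1}(y))| .
\]
\end{lemma}

\begin{proof}
Fix a point $x$ in a simplex of $\K_n$, and put
\[
 \Theta(z)=x+D\Psi(x)^{-1}(\Psi(z)-\Psi(x)).
\]
Since $D^2\Theta=D\Theta\,P[\Psi]$, Gronwall's inequality gives $|D\Theta-\id|\le1/(10\sqrt d)$ on the ball of radius $3\sqrt d/n$ around $x$, provided that $C_d$ is large. In particular, $|I\Theta(x)-x|\le1/(10n)$. By the contraction principle, there is $x'$ with $|x'-x|\le\sqrt d/n$ and $\Theta(x')=I\Theta(x)$. Equivalently, $\Psi(x')=I\Psi(x)$.

On the given simplex, the columns of $D(I\Theta)$ are difference quotients of $\Theta$ along edges parallel to the axes. Thus $|D(I\Theta)-\id|\le1/10$. If $x$ is interior to the simplex, then the derivative of $\Psi^{-1}\circ I\Psi$ at $x$ equals $D\Theta(x')^{-1}D(I\Theta)$, which is within $1/2$ of the identity. Hence $\Psi^{-1}\circ I\Psi-\id$ is a contraction on $\Omega$, and $I\Psi$ is injective. By convexity, $I\Psi$ maps $\Omega$ and each face into itself. By invariance of domain, it maps each of them onto itself.

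Finally, the vertices of all neighboring simplices lie within $2\sqrt d/n$ of $x$. On this ball we have $|D\Psi|\le\frac{11}{9}|D\Psi(x')|$, which gives the diameter bound.
\end{proof}

We also need to connect two one-dimensional maps whose derivatives may be exponentially small at different places.

\begin{lemma}\label{lem:homotopy}
Let $f_0,f_1$ be increasing smooth diffeomorphisms of $[0,1]$ with $f_i'\le L$ and $|f_i''|\le Lf_i'$. Suppose that they agree on $[0,3\kappa]\cup[1-3\kappa,1]$, and that $f_0(3\kappa)<1/4$ and $f_0(1-3\kappa)>3/4$. Then there is a smooth family $f(t,\cdot)$, $t\in[0,1]$, of increasing diffeomorphisms from $f_0$ to $f_1$, all of which agree with $f_0$ on these two intervals, such that
\[
 f_x\le L,\qquad |f_t|+|f_{xx}|+|f_{xt}|+|f_{tt}|\le CL^Cf_x .
\]
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
We have $L\ge1$. The functions $g_i=f_i'\circ f_i^{-1}$ satisfy $|g_i'|\le L$, $e^{-L}\le g_i\le L$ and $\int_0^11/g_i=1$. Put
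\[
 \tau(t)=\frac12+\frac{\tanh(L(2t-1))}{2\tanh L},\qquad g(t,y)=(1-\tau(t))g_0(y)+\tau(t)g_1(y).
\]
Then $|\tau'|+|\tau''|\lesssim L^2(\min(\tau,1-\tau)+e^{-2L})$. Since also $e^{-2L}\le g_0/g_1\le e^{2L}$, it follows that $|g_t|+|g_{tt}|\lesssim L^2g$.

By convexity, $r(t)=1-\int_0^1dy/g(t,y)$ lies in $[0,1]$. It vanishes at $t=0$ and $t=1$. Fix a smooth $b\ge0$ of integral one that is supported in $[1/4,3/4]$, and define
\[
 D(t,y)=\frac1{g(t,y)}+r(t)b(y),\qquad \varphi(t,y)=\int_0^yD(t,y')\,dy' .
\]
Then $\varphi(t,\cdot)$ is a diffeomorphism of $[0,1]$. It equals $f_0^{-1}$ on the images of the two end intervals, and $\varphi(i,\cdot)=f_i^{-1}$ for $i=0,1$. Moreover,
\[
 D\ge1/L,\qquad |D_y|\lesssim L^2D^2,\qquad |D_t|+|D_{tt}|\lesssim L^5D,\qquad |\varphi_t|+|\varphi_{tt}|\lesssim L^5 .
\]
Let $f(t,\cdot)$ be the inverse of $\varphi(t,\cdot)$. Differentiating $\varphi(t,f)=x$ gives $f_x=1/D$, $f_t=-\varphi_tf_x$ and
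\[
 \frac{f_{xx}}{f_x}=-\frac{D_y}{D^2},\qquad
 \frac{f_{xt}}{f_x}=\frac{D_y}{D^2}\varphi_t-\frac{D_t}{D},\qquad
 \frac{f_{tt}}{f_x}=2\frac{D_t}{D}\varphi_t-\varphi_{tt}-\frac{D_y}{D^2}\varphi_t^2 .
\]
The asserted bounds follow.
\end{proof}

\section{Moving meshes with prescribed element size}\label{sec:size}

In this section we prove Theorem \ref{thm:size}. Fix an integer $M\ge2$, to be chosen in terms of $d$ and $\eps$. Let $K\ge1$ be the least integer with $M^{-K}\le\eta$, and put
\[
 \delta_\ell=3^{\ell-K}M^{-K}/(4d),\qquad 0\le\ell\le K .
\]
The letter $\Lambda$ denotes a quantity of the form $CK^C$ with $C=C(d,M)$, which may change from line to line. The construction loses a factor independent of $M$ at each of the $K$ levels. It loses a factor $\Lambda$ only a bounded number of times.

\subsection{Cells and charts}

Fix $a\in[0,1/2]^d$, to be chosen later, and let $s_i(x)=x+a_ix(1-x)$. The \emph{points of level $\ell$} in direction $i$ are $s_i(jM^{-\ell})$, $0\le j\le M^\ell$. They bound the \emph{intervals of level $\ell$}, whose lengths lie between $\frac12M^{-\ell}$ and $\frac32M^{-\ell}$.

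A \emph{cell} of level $\ell\le K$ is a product $F=F_1\times\dots\times F_d$ of points and intervals of level $\ell$. Let $I(F)$ be the set of $i$ for which $F_i$ is an interval, so that $\dim F=\#I(F)$. The \emph{faces} of $F$, including $F$ itself, are cells of the same level. The \emph{children} of $F$ are the cells of level $\ell+1$ and dimension $\dim F$ contained in $F$. We call $F$ \emph{active} if
\[
 \dim F\ge1,\qquad F\not\subset\partial\Omega,\qquad \min_Fh<M^{-\ell},
\]
and \emph{quiet} otherwise. Faces and children of quiet cells are quiet, and so are all cells of level $K$.

For every cell $F$ we shall construct a smooth diffeomorphism $\Psi_F\colon[0,1]^{I(F)}\to F$, called its \emph{chart}. The charts of level $\ell$ will have the following \emph{collar property}:
\begin{quote}
If $x_i\le\kappa$, then the $i$-th component of $\Psi_F(x)$ is $\min F_i+\delta_\ell x_i$. The other components are given by the chart of the corresponding facet of $F$, evaluated at the remaining variables. The symmetric statement holds if $x_i\ge1-\kappa$.
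\end{quote}
Define the weight $\rho_F(y)=1/h(y)$ if $F\not\subset\partial\Omega$ and $y_i\in[\eta,1-\eta]$ for all $i\in I(F)$. Put $\rho_F(y)=0$ otherwise. The \emph{cost} of a chart is
\[
 \nu(F)=\sup_x\,\max\bigl\{1,\ |P[\Psi_F](x)|,\ \rho_F(\Psi_F(x))\,|D\Psi_F(x)|\bigr\}.
\]
For points, $\nu(F)=1$.

We begin with the quiet cells. Fix a smooth $b_0\colon[0,1]\to[0,1]$ that is supported in $[3\kappa,1-3\kappa]$ and equals $1$ on $[0.4,0.6]$. For an interval $J$ of level $\ell$, define $q_J\colon[0,1]\to J$ by $q_J'=\delta_\ell e^{sb_0}$, where $s\ge0$ is chosen so that $q_J$ is onto. Then $q_J'\le5|J|$ and $|q_J''|\le\Lambda q_J'$. For quiet $F$, let $\Psi_F$ be the product of the maps $q_{F_i}$, $i\in I(F)$. These charts have the collar property, and
\begin{equation}\label{eq:quiet}
 \nu(F)\le\Lambda\qquad\text{if $F$ is quiet.}
\end{equation}

\subsection{Charts of active cells}

Suppose that the charts of level $\ell+1$ have been constructed. Let $F$ be a cell of level $\ell$ and dimension $j\ge1$. We identify $I(F)$ with $\{1,\dots,j\}$ and index the children $F_\beta$ by $\beta\in\{0,\dots,M-1\}^j$. Glue their charts to the map
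\[
 G_F\colon[0,M]^j\to F,\qquad G_F(\beta+x)=\Psi_{F_\beta}(x).
\]
By the collar property, $G_F$ is a smooth diffeomorphism. We call the cubes $Z_\beta=\beta+[\kappa,1-\kappa]^j$ the \emph{cores}. Outside the cores, $G_F$ is locally the product of two maps: the chart of a cell of level $\ell+1$ and dimension less than $j$, and a linear map of slope $\delta_{\ell+1}$ in the remaining variables.

Fix an increasing smooth diffeomorphism $S\colon[0,1]\to[0,M]$ with slope $1/3$ on $[0,3\kappa]\cup[1-3\kappa,1]$. We let it act on each coordinate. The maps $H_F=G_F\circ S$ have the collar property with slope $\delta_{\ell+1}/3=\delta_\ell$, and even with $3\kappa$ in place of $\kappa$. The chart of $F$ will be a reparametrization of $H_F$, built from two ingredients.

\medskip\noindent\emph{Packing the children.}
Let $F$ be active, and put $R_F=(\sum_\beta\nu(F_\beta)^j)^{1/j}$. Choose powers of two $l_\beta$ with
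\[
 l_\beta\le\tfrac12\max\bigl(\nu(F_\beta)/R_F,\,1/M\bigr)<2l_\beta .
\]
Then $\sum_\beta l_\beta^j\le1$. Hence cubes of side lengths $l_\beta$ can be packed in the unit cube, by placing them as dyadic cubes in order of decreasing size. If $j=1$, we place them in their natural order instead. After shrinking, we obtain disjoint closed cubes $Q_\beta\subset[1/4,3/4]^j$ of side length $l_\beta/4$. The homothety $A_\beta$ of $Q_\beta$ onto $Z_\beta$ has ratio at most $16R_F/\nu(F_\beta)$.

The sets $Q_\beta$ and $S^{-1}(Z_\beta)$ lie in the open cube $(2\kappa,1-2\kappa)^j$. There is a smooth isotopy $\theta_F^t$, $t\in[0,1]$, compactly supported in this cube, with
\[
 \theta_F^0=\id,\qquad S\circ\theta_F^1=A_\beta\quad\text{on }Q_\beta\text{ for all }\beta .
\]
For $j=1$ this is elementary. For $j\ge2$ it is the disc theorem \cite{Pal}: two finite families of disjoint, orientation-preserving smooth embeddings of discs in a connected manifold are related by a compactly supported isotopy. Since $l_\beta\in[1/(4M),1/2]$, only finitely many families $(l_\beta)$ occur. We fix one packing and one isotopy for each of them. Thus $\theta_F$ belongs to a finite list that depends only on $d$ and $M$.

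\medskip\noindent\emph{Passing to a quiet face.}
Let $J$ be an interval of level $\ell$. Glue the maps $q_{J'}$ of its $M$ subintervals to a map $[0,M]\to J$, and precompose with $S$. Apply Lemma \ref{lem:homotopy}, after rescaling $J$, to the resulting map and to $q_J$. Its hypotheses hold with $L=\Lambda$. We obtain a family $f_J(t,\cdot)$ ending in $f_J(1,\cdot)=q_J$. If $E$ is a quiet cell of level $\ell$, then its children are quiet, so $H_E$ is the product of the maps $f_{E_i}(0,\cdot)$.

\medskip\noindent\emph{The chart.}
Fix a smooth $\chi^-\colon[0,1]\to[0,1]$ that equals $1$ on $[0,\kappa]$ and $0$ on $[2\kappa,1]$. Put $\chi^+(x)=\chi^-(1-x)$ and $\chi^0=1-\chi^--\chi^+$. A face $E$ of $F$ corresponds to a vector $e\in\{-,0,+\}^j$, where $e_i=0$ means $i\in I(E)$ and the signs select endpoints. Set
\[
 \chi_E(x)=\prod_{i=1}^j\chi^{e_i}(x_i),\qquad t_F(x)=\sum_{E\text{ quiet face of }F}\chi_E(x).
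\]
The \emph{block} $B_E$ is the product of the intervals $[0,2\kappa]$, $[2\kappa,1-2\kappa]$ and $[1-2\kappa,1]$ selected by $e$. On $B_E$ we write $x=(x',x'')$, where $x'$ collects the coordinates in $I(E)$. On this block, all functions $\chi_{E'}$ depend only on $x''$, and they vanish unless $E\subset E'$. In particular, $t_F=0$ on $B_E$ if $E$ is active.

For each active face $E$, consider the map $x\mapsto(\theta_E^{\chi_E(x)}(x'),x'')$. It is a diffeomorphism of the cube and is the identity outside $B_E$. Consider also the smooth map with components
\[
 f_{F_i}(0,\cdot)^{-1}\bigl(f_{F_i}(t_F(x),x_i)\bigr),\qquad i=1,\dots,j .
\]
It is the identity on the blocks of active faces. On each other block, it fixes $x''$ and acts on the coordinates of $x'$ by increasing diffeomorphisms depending on $x''$. So it is a diffeomorphism as well.

Let $\vartheta_F$ be the composition of all these maps, which act on different blocks, and define
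\[
 \Psi_F=H_F\circ\vartheta_F .
\]
If $F$ is quiet, then $t_F\equiv1$, and this formula returns the chart defined earlier. Now suppose that $x_i\le\kappa$. Then $\chi_E(x)$ vanishes unless $E$ lies in the corresponding facet $F^-$, in which case it agrees with the function $\chi_E$ defined relative to $F^-$. Hence $\vartheta_F$ fixes $x_i$ and acts as $\vartheta_{F^-}$ on the other variables. The same applies if $x_i\ge1-\kappa$. This proves the collar property and completes the construction.

\subsection{The cost of a chart}

For an active cell $F$ of level $\ell$, let $\mu(F)\ge1$ be the largest cost of a cell of level $\ell+1$ that is contained in $F$ and has smaller dimension.

\begin{lemma}\label{lem:recursion}
If $F$ is active and $j=\dim F$, then
\[
 \nu(F)\le\max\Bigl\{16\Bigl(\sum_\beta\nu(F_\beta)^j\Bigr)^{1/j},\ \Lambda\,\mu(F)\Bigr\}.
\]
\end{lemma}

\begin{proof}
We bound the expression defining $\nu(F)$ at each point $x$, distinguishing three cases.

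\smallskip\noindent\textbf{Case 1:} $x\in Q_\beta$ for some $\beta$. Here $\Psi_F(x)=\Psi_{F_\beta}(A_\beta x-\beta)$, and $\rho_{F_\beta}=\rho_F$ on $F_\beta$. Both nonconstant terms in the cost scale with the ratio of $A_\beta$. They are therefore at most $16R_F$.

\smallskip\noindent\textbf{Case 2:} $x\in B_E$ for an active face $E$, and $x$ lies in no $Q_\beta$. Then $z=S(\vartheta_F(x))$ lies outside the cores. For $E=F$ this follows from the choice of $\theta_F$. Otherwise, some coordinate of $z$ is within $2\kappa/3$ of $0$ or $M$.

Near $z$, the map $G_F$ is thus the product of a linear map and a lower-dimensional chart $\Psi_D$. Let $y=G_F(z)$, and let $y'\in D$ be the corresponding value of $\Psi_D$. The points $y$ and $y'$ have the same coordinates in $I(D)$, and $|y-y'|\le\eta/2$. Consequently $\rho_F(y)\le2\rho_D(y')$. Since also $\rho_F\delta_{\ell+1}\le1$, we get
\[
 |P[G_F](z)|\le\mu(F),\qquad \rho_F(y)\,|DG_F(z)|\le3\mu(F).
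\]
The restriction of $S\circ\vartheta_F$ to $B_E$ belongs to a finite list of diffeomorphisms depending only on $d$ and $M$. Hence \eqref{eq:chain} gives the bound $\Lambda\mu(F)$.

\smallskip\noindent\textbf{Case 3:} $x\in B_E$ for a quiet face $E$. Up to an affine map applied afterwards, $\Psi_F$ has on this block the form
\[
 (x',x'')\longmapsto\Bigl(\bigl(f_{F_i}(t_F(x''),x_i)\bigr)_{i\in I(E)},\ x''\Bigr).
\]
The second derivatives of this map have no $x''$-components. On vectors without such components, the inverse Jacobian divides the $i$-th entry by $\partial_xf_{F_i}$. Lemma \ref{lem:homotopy} therefore gives $|P[\Psi_F]|\le\Lambda$. It also gives $|D\Psi_F|\le\Lambda M^{-\ell}$.

The image of the block lies within $M^{-K}/2$ of $E$. If $E\subset\partial\Omega$, then $\rho_F$ vanishes on this image. If $E$ is a point, then $|D\Psi_F|=\delta_\ell\le\eta$. In the remaining case, $h\ge M^{-\ell}$ on $E$, so that $\rho_F\le2M^\ell$ on the image. In each case $\rho_F|D\Psi_F|\le\Lambda$.
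\end{proof}

We now solve this recursion. Let $E$ be an active cell of level $\ell(E)$. For $i\notin I(E)$, let $b_i(E)\ge1$ be the first level at which the point $E_i$ occurs. If $E\subset F$ and $\ell(E)\ge\ell(F)$, put
\[
 w_F(E)=\prod_{i\notin I(E)}M^{\,\ell(E)-\max(b_i(E),\,\ell(F))}.
\]
Let $W(F)$ be the sum of $w_F(E)$ over all such active cells $E$.

\begin{lemma}\label{lem:unroll}
Every cell $F$ satisfies $\nu(F)^d\le(\Lambda\,16^{dK})^{\dim F}\,(1+W(F))$.
\end{lemma}

\begin{proof}
We use induction on $j=\dim F$. The claim is trivial for points and follows from \eqref{eq:quiet} for other quiet cells. Let $F$ be active of level $\ell$. Iterating Lemma \ref{lem:recursion} until quiet cells are reached gives
\[
 \nu(F)^j\le\Lambda\,16^{jK}\sum_{F'}\mu(F')^j ,
\]
where $F'$ runs through $F$ and its active descendants. There are at most $M^{(\ell'-\ell)j}$ of these at level $\ell'$, and each has $w_F(F')=M^{(\ell'-\ell)(d-j)}$. H\"older's inequality, applied on each level and then over the levels, yields
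\begin{equation}\label{eq:holder}
 \nu(F)^d\le\Lambda\,16^{dK}\sum_{F'}w_F(F')\,\mu(F')^d .
\end{equation}
Let $D_{F'}\subset F'$ be a cell that attains $\mu(F')$, and apply the induction hypothesis to it. For every cell $E$ counted in $W(D_{F'})$, we have
\[
 w_F(F')\,w_{D_{F'}}(E)\le w_F(E).
\]
Indeed, if $F'$ has level $\ell'$, then an index $i\notin I(F)$ contributes $M^{\ell'-\ell}M^{\ell(E)-\ell'-1}$ on the left and $M^{\ell(E)-\ell}$ on the right. The factors of the other indices can only grow when $\ell'+1$ is replaced by $\ell$.

Each $E$ lies in at most $2^dK$ of the cells $F'$. Hence
\[
 \sum_{F'}w_F(F')\bigl(1+W(D_{F'})\bigr)\le(1+2^dK)\,W(F),
\]
and the claim follows from \eqref{eq:holder}.
\end{proof}

The dividing planes might happen to follow the regions where $h$ is small. The parameter $a$ allows us to avoid this.

\begin{lemma}\label{lem:average}
There is $a\in[0,1/2]^d$ such that $W(\Omega)\le\Lambda\int_\Omega h^{-d}$.
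\end{lemma}

\begin{proof}
Choose $a$ uniformly at random. For $x\in(0,1)$, the point $s_i(x)$ is uniformly distributed on $[x,x+x(1-x)/2]$. If $y$ lies in this interval, then $\frac12x(1-x)\le y(1-y)\le\frac32x(1-x)$. So the density at $y$ is at most $3/(y(1-y))$, and $0\le y-x\le y(1-y)$. For a given $y$, at most $5M^by(1-y)$ points $x\in(0,1)\cap M^{-b}\mathbb Z$ have this property. Consequently, every measurable $g\ge0$ satisfies
\begin{equation}\label{eq:avg}
 \mathbb E\ M^{-b}\sum_{j=1}^{M^b-1}g\bigl(s_i(jM^{-b})\bigr)\le15\int_0^1g .
\end{equation}

If $E$ is active of level $\ell$, then $h\lesssim M^{-\ell}$ on all of $E$, because $h$ is Lipschitz. Therefore $\int_Eh^{-d}\gtrsim M^{\ell(d-\dim E)}$, which means that
\[
 w_\Omega(E)\lesssim\prod_{i\notin I(E)}M^{-b_i(E)}\int_Eh^{-d}.
\]
Fix $\ell$, the set $I(E)$ and the numbers $b_i(E)$. Sum this bound over $E$, and apply \eqref{eq:avg} in each direction $i\notin I(E)$. The expectation of the sum is $\lesssim\int_\Omega h^{-d}$. There are at most $2^dK^d$ choices of the fixed data, so $\mathbb E\,W(\Omega)\le\Lambda\int_\Omega h^{-d}$.
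\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
Choose $M$ with $M^\eps\ge2\cdot16^{d^2}$, and choose $a$ as in Lemma \ref{lem:average}. We have $\Lambda\lesssim2^K$, $M^{K-1}<1/\eta$ and $\int_\Omega h^{-d}\ge1$. Hence Lemma \ref{lem:unroll} gives
\[
 \nu(\Omega)^d\lesssim M^{\eps K}\int_\Omega h^{-d}\lesssim\eta^{-\eps}\int_\Omega h^{-d}.
\]
By the collar property, $\Psi=\Psi_\Omega$ preserves the faces of $\Omega$ and extends by reflections to a smooth diffeomorphism of $\R^d$. The extension satisfies $|P[\Psi]|\le\nu(\Omega)$. Moreover, $|D\Psi(\Psi^{-1}(y))|\le\nu(\Omega)h(y)$ for $y\in\Omega_\eta$.

If $n$ exceeds a sufficiently large multiple of $\nu(\Omega)$, then Lemma \ref{lem:straight} provides the mesh and the diameter bound. A simplex of $\K_n$ that touches $\partial\Omega$ lies in a collar. Its image is therefore within $\delta_0<\eta$ of a facet of $\Omega$ and misses $\Omega_\eta$.
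\end{proof}

\section{Finite element functions on moving meshes}\label{sec:functions}

Theorem \ref{thm:size} provides a moving mesh that is locally at least as fine as a given adaptive mesh, but is not aligned with it. We show that a bounded number of uniform refinements, with suitably placed nodes, makes up for the misalignment. The idea is to write hat functions in terms of linear combinations and positive parts, as in the theory of ReLU networks \cite{HLXZ}.

\subsection{Positive parts}

Let $Y=C(\Omega)\cap W^{1,p}(\Omega)$, normed by the sum of the two norms. Multiplication and the map $\phi\mapsto\phi_+$ are continuous on $Y$.

Recall the passage from $\K_n$ to $\K_{2n}$ by edgewise subdivision \cite{EG}. Label the vertices of a simplex by $0,\dots,d$ in coordinatewise increasing order. The new vertices are the midpoints $x_{ab}$, $a\le b$, where $x_{aa}$ is the vertex $a$. The new simplices correspond to the monotone lattice paths from $(0,s)$ to $(s,d)$, for $0\le s\le d$.

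Now let $\A$ be a moving mesh of size $n$, and assign a weight $w_a>0$ to each vertex $a$. Place $x_{ab}$ at
\[
 (w_aa+w_bb)/(w_a+w_b).
\]
On each element, this is the image of the standard subdivision under a projective map that preserves all faces. We thus obtain a moving mesh $\A_w$ of size $2n$ that refines $\A$. In barycentric coordinates $\lambda$ on an element of $\A$, the hat function of $x_{ab}$ is
\begin{equation}\label{eq:hat}
 (w_a+w_b)\,\psi_{ab}(\lambda_0/w_0,\dots,\lambda_d/w_d).
\end{equation}
Here $\psi_{ab}$ is the positively homogeneous, piecewise linear function that equals $1$ at $e_a+e_b$ and $0$ at the other generators $e_c+e_{c'}$ of the standard subdivision. It does not depend on $w$.

\begin{lemma}\label{lem:cut}
Let $\A$ be a moving mesh of size $n$, and let $\phi\in V_0^1(\A)$. Then $\phi_+$ is a limit in $Y$ of functions in $V_0^1(\A_i)$, where the $\A_i$ are moving meshes of size $2^dn$ that refine $\A$.
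\end{lemma}

\begin{proof}
Among the elements on which $\phi$ takes both signs, consider the largest number of vertices at which $\phi\ne0$. Call it the \emph{index} of $\phi$, and let the index be zero if there is no such element. The index is at most $d+1$. If it is at most $1$, then $\phi_+\in V_0^1(\A)$. It therefore suffices to approximate a function $\phi$ of positive index in $Y$ by functions $\phi'\in V^1_0(\A_w)$ of smaller index, and to repeat this step $d$ times.

Let $\zeta>0$ be small. Put $w_a=1/|\phi(a)|$ if $\phi(a)\ne0$, and $w_a=1/\zeta$ otherwise. Then
\[
 \phi(x_{ab})=\frac{\sgn\phi(a)+\sgn\phi(b)}{w_a+w_b}.
\]
Let $\phi'$ have the same nodal values, except that $\phi'(x_{ab})=0$ whenever exactly one of $\phi(a)$ and $\phi(b)$ vanishes. Then $\phi'\in V_0^1(\A_w)$ and $|\phi-\phi'|\le\zeta$.

By \eqref{eq:hat}, the difference $\phi-\phi'$ is on each element of $\A$ a sum of terms $\pm\psi_{ab}(\lambda/w)$. Its gradient thus stays bounded as $\zeta\to0$. Each element of $\A_w$ converges to a possibly degenerate simplex. If the limit is degenerate, the volume of the element tends to zero. Otherwise, the gradient of $\phi-\phi'$ on the element tends to zero. Hence $\phi'\to\phi$ in $Y$.

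Suppose that $\phi'$ takes both signs on the simplex given by a path from $(0,s)$ to $(s,d)$. Let $U_+$ and $U_-$ be the sets of vertices of the parent element at which $\phi$ is positive and negative, respectively. The nonzero vertices of $\phi'$ are the points of the path in $U_+\times U_+$ and in $U_-\times U_-$, and both kinds occur. Since the path is monotone, it has at most
\[
 \#(U_\pm\cap[0,s])+\#(U_\pm\cap[s,d])-1
\]
points in $U_\pm\times U_\pm$. The label $s$ belongs to at most one of the two sets. So the total is at most $\#U_++\#U_--1$, and the index has decreased.
\end{proof}

We say that a finite family of functions is \emph{realizable at size $n$} if there are moving meshes $\A_i$ of size $n$ such that each member is a limit in $Y$ of functions in $V^1_0(\A_i)$. The meshes must be the same for all members. Adjoining a linear combination of members preserves this property. The meshes in Lemma \ref{lem:cut} are refinements, so a diagonal argument shows that the family remains realizable, at size $2^dn$, if we adjoin the positive part of a member. The same then holds for a negative part or for the maximum of two members.

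\subsection{Transfer from shape-regular meshes}

The next result applies to arbitrary shape-regular meshes, nested or not.

\begin{proposition}\label{prop:transfer}
Let $m\in\{0,1\}$, $1\le p<\infty$ and $X=W^{m,p}_0(\Omega)$. For all $\gamma,A,\eps>0$ there is $C$ with the following property. Let $\T$ be a $\gamma$-shape-regular triangulation of $\Omega$ with at most $N$ elements, all of diameter at least $N^{-A}$. Then
\[
 \Er_{CN^{1+\eps}}(v)\le CN^{-A}\|v\|_X\qquad\text{for all }v\in V^k(\T)\cap X .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: The background mesh.} Assign to each vertex of $\T$ the least diameter of an element containing it, and interpolate linearly. A small constant multiple $h\le1$ of this function is $\frac14$-Lipschitz, and $h\asymp\diam\tau$ on each $\tau\in\T$. In particular, $\int_\Omega h^{-d}\lesssim N$.

Let $\eta=N^{-A'}$, where $A'$ is a large constant. Let $\T^\eta$ and $v^\eta$ be the images of $\T$ and $v$ under the homothety of $\Omega$ onto $\Omega_\eta$, and extend $v^\eta$ by zero. For large $A'$, we have $\eta\le\min h$, and $h$ is still comparable to the element diameters of $\T^\eta$.

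Extend $v$ by zero as well. By inverse estimates, its derivatives of order at most $m$ have supremum and total variation $\lesssim N^B\|v\|_X$, where $B$ depends only on $A$ and $d$. Interpolating between $L^1$ and $L^\infty$, we obtain
\[
 \|v-v^\eta\|_X\lesssim\eta^{1/p}N^B\|v\|_X\le N^{-A}\|v\|_X
\]
if $A'$ is large enough. Theorem \ref{thm:size}, applied with $\eps/A'$, provides a moving mesh $\A$ of size $n$ with $n^d\lesssim N^{1+\eps}$. It remains to approximate $v^\eta$ arbitrarily well on moving meshes of size $O(n)$.

\smallskip\noindent\textbf{Step 2: Coloring.} For a vertex $z$ of $\T^\eta$, let $\phi_z$ be its hat function on $\Omega_\eta$. Call $\sigma\in\A$ \emph{relevant} for $z$ if it meets the support of $\phi_z$. Let $U_z$ be the union of the patches $\omega(\sigma)$ of these elements.

Every point of $U_z$ is within $h(y)$ of some point $y$ in the support of $\phi_z$. Since $h$ is $\frac14$-Lipschitz, $U_z\cap U_{z'}\ne\emptyset$ implies $h(z')\asymp h(z)$ and $|z-z'|\lesssim h(z)$. Thus the intersection graph of the sets $U_z$ has bounded degree. We color the vertices with boundedly many colors, so that vertices at distance one or two in this graph have different colors.

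\smallskip\noindent\textbf{Step 3: Hat functions.} For an element $\tau\in\T^\eta$ with vertex $z$, let $\lambda^{z,\tau}=(\lambda_0,\dots,\lambda_d)$ be its barycentric coordinates, with $\lambda_0$ belonging to $z$. We regard them as affine functions on $\Omega$. For a parameter $R>0$, put
\[
 \Gamma(\xi)=\xi_0-R\sum_{i=0}^d(\xi_i)_-,\qquad
 \tilde\phi_z=\max\Bigl\{0,\ \max_{\tau\ni z}\Gamma(\lambda^{z,\tau})\Bigr\}.
\]
Let $\pi$ be the nearest point projection onto $\Omega_\eta$. We have $\Gamma(\lambda^{z,\tau})=\phi_z$ on $\tau$, and $\sum_i(\lambda_i)_-$ is at least a positive multiple of $\dist(\cdot,\tau)$. For all sufficiently large $R$, it follows that
\begin{equation}\label{eq:ext}
 0\le\tilde\phi_z\le\phi_z\circ\pi\quad\text{on }\Omega,\qquad\tilde\phi_z=\phi_z\quad\text{on }\Omega_\eta ,
\end{equation}
and that $\tilde\phi_z$ vanishes on the elements of $\A$ that are not relevant for $z$.

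Let $\xi^{z,\tau}\in V^1(\A)^{d+1}$ agree with $\lambda^{z,\tau}$ at the vertices of relevant elements and vanish at all other vertices. It vanishes outside $U_z$. It also vanishes on $\partial\Omega$, since relevant elements do not touch $\partial\Omega$. We claim that $\tilde\phi_z$ is unchanged if each $\lambda^{z,\tau}$ is replaced by $\xi^{z,\tau}$. On relevant elements this is clear. At a point $x$ of any other element, we have $\xi^{z,\tau}(x)=t\lambda^{z,\tau}(y)$, where $t\ge0$ and $y$ is a point of the same element, both independent of $\tau$. By positive homogeneity, the new expression equals $t\tilde\phi_z(y)=0$, as required.

Now consider a sum $\sum_zc_z\tilde\phi_z$ over one color, with all $c_z\ge0$. For each $z$, list the elements containing $z$ as $\tau_1(z),\dots,\tau_r(z)$, with repetitions, so that $r$ is a bounded number independent of $z$. The sets $U_z$ are disjoint, so
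\[
 \sum_zc_z\tilde\phi_z=\max\Bigl\{0,\ \max_{1\le i\le r}\Gamma\Bigl(\sum_zc_z\xi^{z,\tau_i(z)}\Bigr)\Bigr\}.
\]
The right-hand side is obtained from functions in $V_0^1(\A)$ by linear combinations and a bounded number of positive parts. This number does not depend on $R$. Splitting real coefficients by sign, we conclude that any bounded number of sums over single colors is realizable at size $O(n)$.

\smallskip\noindent\textbf{Step 4: Products.} On $\Omega_\eta$, write $v^\eta$ in Bernstein--B\'ezier form,
\[
 v^\eta=\sum c(z_1,\dots,z_k)\,\phi_{z_1}\cdots\phi_{z_k},
\]
where $z_1,\dots,z_k$ are vertices of a common element. Let $\tilde v$ be the same sum with $\tilde\phi_z$ in place of $\phi_z$.

If $m=1$, we can arrange that only products vanishing on $\partial\Omega_\eta$ occur. Then \eqref{eq:ext} gives $\tilde v=v^\eta$ on all of $\Omega$. If $m=0$, then $\tilde v\to v^\eta$ in $L^p$ as $R\to\infty$, by dominated convergence.

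Group the terms of $\tilde v$ according to the colors of $z_1,\dots,z_k$. Within a group, $z_1$ determines the other vertices. By \eqref{eq:ext} and the choice of the coloring, the sum of the group is therefore of the form
\[
 \Bigl(\sum_{z}c_z\tilde\phi_z\Bigr)\Phi_2\cdots\Phi_k .
\]
Here $z$ runs through the first color, and $\Phi_i$ is the sum of all $\tilde\phi_z$ of the $i$-th color. The number of groups is bounded. By Step 3, all the factors are jointly realizable at size $O(n)$. A product of $k$ functions in $V_0^1$ of a mesh lies in $V_0^k$ of that mesh. Hence $\tilde v$ is a limit in $Y$ of finite element functions of degree $k$, with zero boundary values, on moving meshes of size $O(n)$.
\end{proof}

\subsection{Comparison with bisection}

The higher integrability of $u$ is used only to discard very small elements.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $A\ge\alpha$ with $(Ad-1)(1/p-1/q)\ge\alpha$. For large $N$, take a bisection mesh $\T$ with at most $N$ elements and $v\in V^k(\T)\cap X$ such that $\|u-v\|_X\lesssim N^{-\alpha}$. Let $\ell$ be the last generation in which all diameters are at least $N^{-A}$. Define $\T'$ by replacing every element of $\T$ of a later generation by its ancestor in $\T_\ell$.

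The partition $\T'$ is conforming. To see this, it suffices to consider $\sigma\in\T'\cap\T$ and $\sigma'\in\T'\setminus\T$. Then $\sigma'$ is a union of elements of $\T$, and $\sigma$ is a union of elements of $\T_\ell$. So the convex set $\sigma\cap\sigma'$ is a union of faces of $\sigma$ and also a union of faces of $\sigma'$. It is therefore empty or a common face.

Let $\Pi$ be a Scott--Zhang projection onto $V^k(\T')\cap X$ \cite{SZ}, defined by averaging over elements if $m=0$. It is local and locally stable in $W^{m,p}$. Hence $\Pi v=v$ on every element whose patch consists of elements of $\T$. Let $U$ be the union of the patches of all other elements. There are at most $N$ elements in $\T'\setminus\T$, so $|U|\lesssim N^{1-Ad}$. Therefore
\[
 \|v-\Pi v\|_X\lesssim\|v\|_{W^{m,p}(U)}\lesssim\|u-v\|_X+|U|^{1/p-1/q}\|u\|_{W^{m,q}}\lesssim N^{-\alpha}.
\]
Proposition \ref{prop:transfer} applies to $\T'$ and $\Pi v$, and gives $\Er_{CN^{1+\eps}}(u)\lesssim N^{-\alpha}$. Since $\Er_N(u)$ is nonincreasing in $N$ and $\eps>0$ is arbitrary, the theorem follows.
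\end{proof}

\section{The limits of node relocation}

Both examples in Theorem \ref{thm:limits} exploit the fact that a grid line has only $n$ edges. For nested cycles in planar graphs, this obstruction goes back to \cite{Val,DLT}.

\begin{proof}[Proof of Theorem \ref{thm:limits}]
For $j\ge1$ we choose centers $x_j$ and radii $r_j$ as follows:
\begin{enumerate}
\item $x_j=(\frac12,\dots,\frac12)$ and $r_j=2^{-j-2}$;
\item $x_j=(\frac1{j+1},0,\dots,0)$ and $r_j=\frac1{10}(j+2)^{-2}$.
\end{enumerate}
In both cases, the shells $O_j=\{x\in\Omega:r_j<|x-x_j|<2r_j\}$ are disjoint.

Let $\psi$ be smooth, supported in $[1.2,1.8]$, and equal to $1$ on $[1.4,1.6]$. Let $u_j$ be the linear interpolant of $\psi(|x-x_j|/r_j)$ on a mesh $\T_\ell$ whose mesh size is comparable to a small fixed multiple of $r_j$. Then $u_j=1$ where $|x-x_j|/r_j\in[1.45,1.55]$, and $u_j=0$ where this ratio lies outside $[1.1,1.9]$. Put
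\[
 u=\sum_{j\ge1}c_ju_j,\qquad c_j=j^{-\alpha-1/p}\,r_j^{1-d/p}.
\]
The $j$-th term has $W^{1,p}$ norm $\asymp j^{-\alpha-1/p}$. In case (1), we have $u\in W_0^{1,p}$. In case (2), we have
\[
 \|u\|_{W^{1,q}}^q\lesssim\sum_jj^{-q(\alpha+1/p)+2d(q/p-1)},
\]
which is finite for $q>p$ close to $p$.

Consider the elements that support $u_1,\dots,u_J$. They have $O(J)$ ancestors in case (1) and $O(J\log J)$ ancestors in case (2). By Section \ref{sec:bisection}, the $J$-th partial sum is a finite element function on a bisection mesh with $O(J\log J)$ elements. Its error is $O(J^{-\alpha})$, which proves the bound for $\Eh_N(u)$.

Now let $\A$ be a moving mesh of size $n$, and let $v\in V^k(\A)$. There is a polygonal path with at most $n+1$ segments, each contained in an element, that crosses all the shells during disjoint parameter intervals. In case (1), we go from the center to a vertex of its element and then follow the image of a grid line to $\partial\Omega$. The parameter intervals are determined by the first hitting times of the spheres. In case (2), we use the edge of $\Omega$ that contains the centers. Along the path, $v$ has at most $k(n+1)$ intervals of monotonicity.

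Call $j$ \emph{resolved} if $\|\nabla(u-v)\|_{L^p(O_j)}\le c\,j^{-\alpha-1/p}$, where $c>0$ is a small constant. For such $j$, rescale $O_j$ to unit size. We apply Poincar\'e's inequality, Fubini's theorem and the Sobolev embedding on the spherical sections of $O_j$, which is valid because $p>d-1$. This gives a constant $b$ and three radii, one in each of
\[
 (r_j,\,1.1r_j),\qquad(1.45r_j,\,1.55r_j),\qquad(1.9r_j,\,2r_j),
\]
such that $|u-v-b|\le c_j/4$ on the three corresponding sections. On these sections, $u$ equals $0$, $c_j$ and $0$, respectively. Hence $v$ is not monotone along the path while it crosses $O_j$.

It follows that at most $k(n+1)$ indices are resolved. At least half of the indices $j\le2k(n+1)$ are thus unresolved, and
\[
 \|\nabla(u-v)\|_{L^p}^p\gtrsim n\cdot n^{-\alpha p-1}=n^{-\alpha p}.
\]
For $n^d\le N$, this is the asserted lower bound.
\end{proof}

\section{Conclusion}

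For functions with zero boundary values and slightly higher integrability, the connectivity of the uniform grid does not lower the algebraic rate of adaptive finite element approximation, in any dimension. Without either hypothesis, the exponent can drop by a factor $d$ when $p>d-1$.

Our results concern best approximation on the cube, and they use elements that are far from shape-regular. They do not assert that a particular moving mesh algorithm finds these meshes. We also leave open whether the loss $N^\eps$ can be removed, and whether higher integrability is needed for $p\le d-1$.

\end{document}
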